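\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\abar}{\bar a}
\newcommand{\dyadic}{\Zbb[1/2]}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

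\sloppy

\title[Arithmetic of the $n$-dimensional Minkowski function]{Affine periodicity and the arithmetic\\ of the $n$-dimensional Minkowski function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the theorems of Lagrange and Serret hold for the M\"onkemeyer (Selmer) continued fraction algorithm in every dimension, once points are taken modulo the integer affine group, and we extend the theorem of Galois as well. In dimension one the affine group has no effect and the classical statements are recovered. In higher dimension we show that no Lagrange theorem with bounded periods can hold without it: in dimension two, almost all points of size $X$ in the affine class of a cubic basis are either not preperiodic or have period larger than a power of $X$.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70; 11J86; 37A44}

\maketitle

\section{Preliminaries}

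Let $F$ be the Farey map of $[0,1]$, defined by $F(x)=\min(x,1-x)/\max(x,1-x)$. The Minkowski Question Mark function conjugates $F$ with the tent map, whose preperiodic points are the rationals. Its arithmetic properties therefore come from the following classical facts.
\begin{enumerate}
\item (Lagrange) A number is preperiodic under $F$ iff it has degree $\le2$ over $\Qbb$.
\item (Serret) Two irrationals are $\GL_2\Zbb$-equivalent iff their $F$-orbits meet.
\item (Galois) A quadratic irrational is periodic iff its conjugate is negative.
\item Each equivalence class of quadratic irrationals contains exactly one periodic orbit. The Minkowski function thus maps the whole class into $m^{-1}\dyadic$, for a single odd integer $m$.
\end{enumerate}

Panti~\cite{panti08} constructed a homeomorphism $\Phi$ of an $n$-simplex $\Delta$ that conjugates the M\"onkemeyer map $M$ with an $n$-dimensional tent map $T$. He showed that $\Phi(p)$ is rational iff $p$ is $M$-preperiodic, and that the coordinates of such a $p$ generate a field of degree $\le n+1$. He left open the problem of finding the proper generalization of~(1). This is Hermite's periodicity problem for the algorithm of M\"onkemeyer~\cite{monkemeyer54} and Selmer~\cite{selmer61}.

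Degree $\le n+1$ is not the right condition. It follows from~\cite[Lemma~3.4(i)]{panti08} that, if $p=(x_1,\ldots,x_n)$ is preperiodic, then the vector space $\Qbb+\Qbb x_1+\cdots+\Qbb x_n$ is itself a field. We call a point with this property a \newword{field point}. For example, $(\sqrt[3]{2}-1,0,\ldots,0)$ is not a field point, and so is not preperiodic.

For the classical algorithms little is known in the converse direction. Every real number field has some basis with a periodic Jacobi--Perron expansion~\cite{paysantdubois84}, and necessary conditions for pure periodicity are given in~\cite{rada24}. David's modification of the Jacobi algorithm is known to be non-periodic in complex cubic fields; see~\cite{schweiger14}. Karpenkov's $\sin^2$-algorithm is periodic on all cubic vectors~\cite{karpenkov24,karpenkov26}, but it takes the conjugate vectors as part of its input. Statement~(2) has been analyzed for large families of one-dimensional algorithms~\cite{panti18}; we know of no analogue for $M$ when $n\ge2$.

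In \S\ref{sec2} we extend (1), (2) and (3) to $M$ in every dimension. The additional ingredient is the group of affine maps $g\colon x\mapsto Bx+b$, with $B\in\GL_n\Zbb$ and $b\in\Zbb^n$. We prove that $p$ is a field point iff some iterate of $p$ is a nondegenerate fixed point of a map $M^s\circ g$. We also prove that two points with rationally independent coordinates are $\GL_{n+1}\Zbb$-equivalent iff the orbit of one meets the orbit of an affine image of the other. For $n=1$ the only affine images of $x$ in $[0,1]$ are $x$ and $1-x$, and $F$ identifies them. This is why the group does not appear in the classical statements.

In \S\ref{sec3} we show that (4) fails for every basis of every real number field of degree $\ge3$. In the cubic case the failure is polynomial in the size of the point.

We do not decide whether every field point is preperiodic in the strict sense, that is, with $g$ the identity. We expect that this is false. Our results show that, if it is true, then every class of bases of degree $\ge3$ carries infinitely many periodic orbits.

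\section{The theorems of Lagrange, Serret and Galois}\label{sec2}

Fix $n\ge1$, put $d=n+1$, and let $\Delta=\{1\ge x_1\ge\cdots\ge x_n\ge0\}$. The barycentric coordinates of $p=(x_1,\ldots,x_n)$ form the column
$$
\yy(p)=(1-x_1,\ x_n,\ x_{n-1}-x_n,\ \ldots,\ x_1-x_2)^{tr}.
$$
Any positive multiple of $\yy(p)$ \newword{represents} $p$. We write $e_1,\ldots,e_d$ for the standard columns and $\one$ for the row $(1\cdots1)$. Inequalities between vectors or matrices are meant entrywise. The matrices $A_0,A_1\in\GL_d\Zbb$ of~\cite{panti08} act on columns by
$$
A_0y=(y_1+y_d,\ y_d,\ y_2,\ldots,y_n)^{tr},\qquad
A_1y=(y_d,\ y_1+y_d,\ y_2,\ldots,y_n)^{tr},
$$
and hence on rows by
\begin{equation}\label{eqrow}
\ell A_a=(\ell_{a+1},\ \ell_3,\ldots,\ell_d,\ \ell_1+\ell_2).
\end{equation}
They induce the two inverse branches $\psi_0,\psi_1$ of the \newword{M\"onkemeyer map} $M$, which on representing columns is
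$$
y\mapsto\bigl(\abs{y_1-y_2},\ y_3,\ldots,y_d,\ \min(y_1,y_2)\bigr)^{tr}.
$$
For a word $w=a_0\ldots a_{t-1}$ in $0$ and $1$ we put $A_w=A_{a_0}\cdots A_{a_{t-1}}$, and we write $\tilde w$ for the reversed word. The prefix of length $t$ of an infinite word $\abar$ is $\abar\restriction t$.

The columns of $A_w$ represent the vertices of a simplex $\Delta_w$. Let $\mu_t$ be the largest diameter of the simplexes $\Delta_w$ with $w$ of length $t$, measured in the sup norm of barycentric coordinates. The sequence $\mu_t$ is nonincreasing, and by~\cite[Corollary~2.4]{panti08}
\begin{equation}\label{eqmesh}
\lim_{t\to\infty}\mu_t=0.
\end{equation}

Two points $p,q$ are \newword{equivalent} if $\gamma\yy(p)$ represents $q$ for some $\gamma\in\GL_d\Zbb$. In barycentric coordinates the integer affine group is
$$
\Aff=\{g\in\GL_d\Zbb:\one g=\one\}.
$$
An \newword{affine image} of $p$ is a point $g(p)$ that lies in $\Delta$, with $g\in\Aff$.

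\begin{definition}
The point $p$ is \newword{affinely periodic} if there are $g\in\Aff$ and a nonempty word $w$ such that $\yy(p)$ is an eigenvector of $g^{-1}A_w$ for a simple eigenvalue.
\end{definition}

This says that $g(p)\in\Delta_w$, that $M^s(g(p))=p$ where $s$ is the length of $w$, and that the differential at $p$ of this branch of $M^s\circ g$ does not have the eigenvalue~$1$.

We call $p$ \newword{independent} if the entries of $\yy(p)$ are linearly independent over $\Qbb$. An independent field point is a \newword{basis point}. All these notions are invariant under equivalence.

Let the entries of a column $y$ span a real number field $K$ over $\Qbb$. Let $L$ be the $\Zbb$-module they generate, and $L^*$ its dual under the trace form. A \newword{dual row} of $y$ is a row $\ell$ with entries in $L^*$ such that
\begin{equation}\label{eqdual}
\ell^\sigma y^\tau=\delta_{\sigma\tau}\quad\text{for all complex embeddings $\sigma,\tau$ of $K$.}
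\end{equation}
Dual rows exist. Indeed, the surjection $\Zbb^d\to L$, $m\mapsto my$, has a section, which can be written as $\xi\mapsto\Tr(\xi\ell)$ with $\ell\in(L^*)^d$. Then $\sum_\sigma\xi^\sigma\ell^\sigma y=\xi$ for all $\xi\in L$, and \eqref{eqdual} follows by linear independence of the embeddings and by conjugation. If $\ell$ is a dual row of $y$ and $\gamma\in\GL_d\Zbb$, then $\ell\gamma$ is a dual row of $\gamma^{-1}y$.

For a basis point $p$, the column $\yy(p)$ has exactly one dual row $\ell_p$, namely the dual basis. We call $p$ \newword{reduced} if $\ell_p$ belongs to the cone of real rows
$$
D=\{\ell:\ell_1\le\ell_2\le\cdots\le\ell_d\le\ell_1+\ell_2\}.
$$
Since the entries of $\ell_p$ are rationally independent, $\ell_p$ then lies in the interior $D^\circ$. For $n=1$, a point is reduced iff its conjugate is negative.

\begin{theorem}\label{main}
Let $n\ge1$ and $p,q\in\Delta$.
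\begin{itemize}
\item[(i)] $p$ is a field point iff $M^t(p)$ is affinely periodic for some $t\ge0$.
\item[(ii)] Let $p,q$ be independent. They are equivalent iff $M^s(q')=M^t(p)$ for some affine image $q'$ of $q$ and some $s,t\ge0$.
\item[(iii)] Every basis point has a reduced iterate, $M$ permutes the reduced points, and these are all affinely periodic. A preperiodic basis point is periodic iff it is reduced.
\end{itemize}
\end{theorem}

The proof has two main steps. First, every primitive integer row in $D^\circ$ has the form $\one A_w$. Second, every linear form that is positive at $p$ is driven into $D^\circ$ by the expansion of~$p$.

Both steps use the fact that the algorithm is isomorphic to its dual in the sense of~\cite{schweiger00}, which is due to Ito~\cite{ito26}. In our coordinates the isomorphism is
$$
\ell\mapsto\ell^\sharp=(\ell_2-\ell_1,\ \ell_1+\ell_2-\ell_d,\ \ell_d-\ell_{d-1},\ \ldots,\ \ell_3-\ell_2)^{tr}.
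$$
This is a bijection from integer rows to integer columns, and $\ell\in D$ iff $\ell^\sharp\ge0$. Direct computation from \eqref{eqrow} gives $(\ell A_a)^\sharp=A_a\ell^\sharp$, and we have
\begin{equation}\label{eqsharp}
(\ell A_w)^\sharp=A_{\tilde w}\ell^\sharp,\qquad \one^\sharp=e_2,\qquad \one\ell^\sharp=\ell_2.
\end{equation}
In particular $DA_w\subseteq D$.

A \newword{run} along a finite or infinite word $a_0a_1\ldots$ is a sequence of nonzero columns $y^k\ge0$ with $y^k=A_{a_k}y^{k+1}$. It helps to view a run as a tournament. At step $k$ the first entry of $y^k$, the \newword{champion}, plays the second, the \newword{challenger}. The champion wins if $a_k=0$ and the challenger wins if $a_k=1$; the winner is at least as large as the loser. The winner is decreased by the value of the loser and becomes the next champion. The loser moves unchanged to the last position, and is the challenger at step $k+n$.

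Given a threshold $\tau\ge0$, call an entry \newword{heavy} if it is $>\tau$. Call step $k$ \newword{light} if $y^k$ has a heavy entry but its champion is not heavy.

\begin{lemma}\label{light}
For every threshold, a run has at most $n^2$ light steps.
\end{lemma}
\begin{proof}
The number $h_k$ of heavy entries of $y^k$ is nonincreasing. If one of the two players at step $k$ is heavy, then so is the winner. In that case either the next champion is heavy or $h_{k+1}<h_k$.

Consider an interval of times on which $h_k$ has a constant positive value. A heavy entry plays in one of its first $n$ steps, unless the interval ends earlier. After that step the champion is heavy until the interval ends. So the interval contains at most $n$ light steps. Finally, a light step requires $1\le h_k\le n$.
\end{proof}

Call a finite word \newword{full} if the letter $1$ occurs at some position in every residue class modulo $n$. The reversal of a full word is full. For $n=2$, the next lemma should be compared with the primitivity criterion of~\cite{cassaigne22}.

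\begin{lemma}\label{full}
If $w$ is a concatenation of $n^2+1$ full words, then $A_w>0$. If an infinite run along $\abar$ consists of strictly positive columns, then $\abar$ is an infinite concatenation of full words.
\end{lemma}
\begin{proof}
Suppose that the column $A_we_i$ has a zero entry. Consider the run along $w$ that ends in $e_i$, with threshold $0$. Every column of this run has a zero entry. By Lemma~\ref{light}, one of the full factors contains no light step, so the champion is positive throughout that factor. At its beginning some position $j\ge2$ holds a zero. This zero is the challenger at the steps $j-2,\ j-2+n,\ldots$ of the factor, and it loses each time. Thus a whole residue class carries only the letter $0$, a contradiction.

If the second statement fails, then some residue class eventually carries only the letter $0$. The same positive entry then loses every $n$ steps, and each time its value is subtracted from $\one y^k$. This is impossible.
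\end{proof}

\begin{lemma}\label{rows}
Every primitive integer row in $D^\circ$ equals $\one A_w$ for some nonempty word $w$. Any given row equals $\one A_w$ for at most $2^{n^2+n}$ words $w$.
\end{lemma}
\begin{proof}
By \eqref{eqsharp}, $\ell=\one A_w$ iff there is a run along $\tilde w$ from $\ell^\sharp$ to $e_2$. By~\cite[Theorem~3.5(i)]{panti08}, the orbit of every rational point reaches the vertex represented by $e_1$. So a run starting from a primitive integer column $\ell^\sharp>0$ reaches $e_1$. Since $A_0e_1=e_1$ and $A_1e_1=e_2$, it passes through $e_2$. This proves the first claim.

The columns of a run are determined by the initial one, and $e_2$ occurs among them at most once. The letter at step $k$ is determined unless the two players are equal. A tie between positive entries lowers the number of positive entries, so it occurs at most $n$ times. A tie between zeros is a light step for the threshold $0$, so it occurs at most $n^2$ times.
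\end{proof}

By \eqref{eqmesh}, a linear form that is positive at $p$ is eventually positive at the vertices of the simplexes that shrink to $p$. We need the stronger fact that it enters $D^\circ$, however close to the boundary of $\Delta$ the orbit of $p$ may come.

\begin{proposition}\label{absorb}
Let $y^0,y^1,\ldots$ be a run along $\abar$, where $y^0$ does not represent a rational point. Let $\ell$ be a real row with $\ell y^0>0$. Then, for all large $t$, some row of $D^\circ$ agrees with $\ell A_{\abar\restriction t}$ in every position where $y^t$ is positive.
\end{proposition}
\begin{proof}
Assume first that $y^t>0$ for every $t$, and normalize so that $\one y^0=1$. Put $B_t=A_{a_{t-1}}\cdots A_{a_0}$. By \eqref{eqsharp} we must show that $B_t\ell^\sharp>0$ for large $t$. By Lemma~\ref{full} we have $B_t>0$ for large $t$. It is therefore enough to prove that, for every row $\ell$ and every index~$i$,
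\begin{equation}\label{eqlimit}
\lim_{t\to\infty}\frac{(B_t\ell^\sharp)_i}{(B_te_2)_i}=\ell y^0 .
\end{equation}
By linearity we may assume that $\ell\in D\setminus\{0\}$.

Let $c_k$ be the second column of $A_{\abar\restriction k}$. By \eqref{eqsharp} and \eqref{eqmesh},
$$
\lambda_k:=\frac{\one B_k\ell^\sharp}{\one B_ke_2}=\frac{\ell c_k}{\one c_k}\longrightarrow\ell y^0\qquad(k\to\infty).
$$
Fix $m$, and take $t$ so large that $A_{a_{t-1}}\cdots A_{a_m}>0$. Consider the two runs along the reversed word $a_{t-1}\ldots a_0$ given by
$$
z^k=B_{t-k}e_2,\qquad \zeta^k=B_{t-k}\ell^\sharp\qquad(0\le k\le t).
$$
For the first run we use the threshold $\tau=z^0_i>0$. The column $z^0$ is the image of $z^{t-m}$ under a strictly positive integer matrix, so $z^{t-m}$ has no heavy entry. Let $s\le t-m$ be the first time at which no entry is heavy.

Let $r^k$ be the $i$th row of $A_{a_{t-1}}\cdots A_{a_{t-k}}$. It is a nonnegative integer row with $r^kz^k=\tau$ and $r^k\zeta^k=\zeta^0_i$. In particular $r^k$ vanishes at the positions of the heavy entries of $z^k$. By \eqref{eqrow}, step $k$ increases the sum of the entries of $r^k$ by the entry at the position of the winner. If $k<s$ and step $k$ is not light, the winner is heavy and the sum does not change. At a light step the sum at most doubles. By Lemma~\ref{light}, the entries of $r^s$ sum to at most $2^{n^2}$.

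The columns $z^s$ and $\zeta^s$ represent points of one simplex $\Delta_v$, where $v$ has length $t-s\ge m$. Hence each entry of $\zeta^s-\lambda_{t-s}z^s$ has absolute value at most
$$
\mu_m\,\one\zeta^s=\mu_m\lambda_{t-s}\,\one z^s\le\mu_m\lambda_{t-s}\,d\tau.
$$
Multiplying by $r^s$ and dividing by $\tau$, we get
$$
\Bigl\lvert\frac{\zeta^0_i}{z^0_i}-\lambda_{t-s}\Bigr\rvert\le2^{n^2}d\,\mu_m\lambda_{t-s}.
$$
Since $t-s\ge m$ and $m$ is arbitrary, \eqref{eqlimit} follows.

In the general case the number of positive entries of $y^t$ stabilizes at some $d'$, and $d'\ge2$ because the point is not rational. By Lemma~\ref{light}, the champion is positive from some time on. From then on, delete the zero entries of $y^t$ and the corresponding entries of $\ell A_{\abar\restriction t}$. A step with zero challenger changes neither of the shortened vectors. The other steps, of which there are infinitely many, act on them as steps of the algorithm with $d'$ coordinates.

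The first case now applies to the shortened run. So, for large $t$, the entries of $\ell'=\ell A_{\abar\restriction t}$ on the support $1=j_1<\cdots<j_{d'}$ of $y^t$ satisfy
$$
\ell'_1<\ell'_{j_2}<\cdots<\ell'_{j_{d'}}<\ell'_1+\ell'_{j_2}.
$$
Replace the other entries so as to make the row strictly increasing, taking those before position $j_2$ just below $\ell'_{j_2}$ and those after position $j_{d'}$ just above $\ell'_{j_{d'}}$. The resulting row lies in $D^\circ$.
\end{proof}

The next lemma uses high powers of a Pisot unit, a device also found in~\cite{paysantdubois84}.

\begin{lemma}\label{pisot}
Let $p$ be represented by a column $y$ whose entries span a number field $K\ne\Qbb$. If $y$ has a dual row $\ell\in D^\circ$, then $p$ is affinely periodic.
\end{lemma}
\begin{proof}
By Dirichlet's unit theorem, the order $\{\xi\in K:\xi L\subseteq L\}$ contains a unit $\varepsilon>1$ whose other conjugates have modulus $<1$. The matrix
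$$
\gamma_k=\Id+\Tr\bigl((\varepsilon^k-1)\,y\ell\bigr)
$$
has integer entries. By \eqref{eqdual} it multiplies $y^\sigma$ by $(\varepsilon^\sigma)^k$, and it is the identity on the common kernel of the rows $\ell^\sigma$. Hence $\gamma_k\in\GL_d\Zbb$, and $\varepsilon^k$ is a simple eigenvalue of $\gamma_k$ for $k\ge1$.

We have $\varepsilon^{-k}\one\gamma_k\to(\one y)\ell$. So, for large $k$, the primitive row $\one\gamma_k$ lies in $D^\circ$. By Lemma~\ref{rows} it equals $\one A_w$ with $w$ nonempty. Then $g=A_w\gamma_k^{-1}$ belongs to $\Aff$, and $g^{-1}A_w=\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Suppose that $y=\yy(M^t(p))$ is an eigenvector of an integer matrix for a simple eigenvalue $\varepsilon$. Since $\one y=1$, the entries of $y$ lie in $\Qbb(\varepsilon)$. Their $\Qbb$-span contains $1$ and is stable under multiplication by $\varepsilon$, so it equals $\Qbb(\varepsilon)$. Thus $M^t(p)$ is a field point, and so is $p$.

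Conversely, let $p$ be a field point. If $p$ is rational, some iterate is represented by $e_1$. By \eqref{eqrow},
\begin{equation}\label{eqtransv}
A_0^n=\Id+e_1\,(0\ 1\cdots1).
\end{equation}
Take $g=2e_1\one-\Id\in\Aff$. The matrix $g^{-1}A_0^n$ fixes $e_1$ and acts as $-\Id$ on $\Rbb^d/\Rbb e_1$, so that iterate is affinely periodic.

If $p$ is not rational, choose a run along some $\abar$ starting from $\yy(p)$, and a dual row $\ell$ of $\yy(p)$. Then $\ell A_{\abar\restriction t}$ is a dual row of $y^t$. It remains so if its entries at the positions where $y^t$ vanishes are replaced by arbitrary elements of $L^*$. The module $L^*$ has rank $\ge2$ and is therefore dense in $\Rbb$. By Proposition~\ref{absorb}, $y^t$ has a dual row in $D^\circ$ for large $t$, and Lemma~\ref{pisot} applies.

(ii) The condition is clearly sufficient. For the converse, put $y=\yy(p)$ and let $\gamma y$ represent $q$. The row $\one\gamma$ is primitive, and $\one\gamma y>0$. Since $p$ is independent, the run starting from $y$ is strictly positive. By Proposition~\ref{absorb} and Lemma~\ref{rows}, we have $\one\gamma A_u=\one A_w$ for some word $w$ and some prefix $u$ of the expansion of $p$. Hence
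\begin{equation}\label{eqfactor}
g\gamma=A_wA_u^{-1}\quad\text{for some }g\in\Aff.
\end{equation}
The positive column $A_wA_u^{-1}y$ represents $q'=g(q)$. If $s$ and $t$ are the lengths of $w$ and $u$, then $M^s(q')=M^t(p)$.

(iii) If $p\in\Delta_a$ is a basis point, then $\ell_{M(p)}$ is a positive multiple of $\ell_pA_a$. So $p$ has a reduced iterate by Proposition~\ref{absorb}, and $M$ maps reduced points to reduced points. These are affinely periodic by Lemma~\ref{pisot}.

Let $p$ be reduced. The point $\psi_a(p)$ is reduced iff $A_a^{-1}\ell_p^\sharp\ge0$. This holds for exactly one value of $a$, because the first two entries of $\ell_p^\sharp$ are distinct. Thus $M$ permutes the reduced points. It follows that a reduced preperiodic point is periodic. Conversely, a periodic basis point is an iterate of each of its iterates, and hence is reduced.
\end{proof}

When $n+1$ is prime, and in particular in the cubic case, we obtain a criterion for algebraicity in terms of $\Phi$. Recall that two points are in the same \newword{grand orbit} of a map if their forward orbits meet.

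\begin{corollary}\label{criterion}
Let $n+1$ be prime and let $p$ be independent. Then $p$ is a basis point iff either $\Phi(p)$ is rational, or the grand $T$-orbit of $\Phi(p)$ contains $\Phi(q)$ for infinitely many affine images $q$ of $p$. If $p$ is not a basis point, there are at most $2^{n^2+n}$ such $q$.
\end{corollary}
\begin{proof}
Put $y=\yy(p)$, and let $E$ be the set of affine images of $p$ in the grand $M$-orbit of $p$. We know that $\Phi(p)$ is rational iff $p$ is preperiodic, and that $p$ is then a field point.

Let $p$ be a basis point that is not preperiodic. For each of the infinitely many units $\eta>0$ with $\eta L=L$, apply \eqref{eqfactor} to the matrix $\gamma$ with $\gamma y=\eta y$. We obtain $q\in E$ with $A_wA_u^{-1}y=\eta\,\yy(q)$. Since $p$ is not preperiodic, $q$ determines the difference of the lengths of $w$ and $u$. It therefore determines $A_wA_u^{-1}$ and $\eta$, and $E$ is infinite.

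Now suppose that $E$ contains more than $2^{n^2+n}$ points $g_i(p)$. For a common long prefix $u$ of the expansion of $p$, there are distinct words $w_i$ such that $y$ is an eigenvector of $g_i^{-1}A_{w_i}A_u^{-1}$, with eigenvalue $\eta_i>0$. If $\eta_i=1$, then this matrix is the identity by independence, and $\one A_{w_i}=\one A_u$. By Lemma~\ref{rows}, some $\eta_i$ differs from $1$, and is thus an irrational unit. The $\Qbb$-span of the entries of $y$ is a vector space over $\Qbb(\eta_i)$ and contains $1$. As its dimension over $\Qbb$ is prime, it equals $\Qbb(\eta_i)$.
\end{proof}

For $n\ge2$ an independent point has infinitely many affine images. So the last statement of the corollary shows that the affine group cannot be omitted from Theorem~\ref{main}(ii).

\section{Periodic orbits and denominators}\label{sec3}

We now turn to property \S1(4). In this section $n\ge2$, and $p$ is a fixed basis point with field $K$ and module $L$. We write $r$ for the unit rank of $K$ and $\Ccal$ for the set of points of $\Delta$ equivalent to $p$. Each point of $\Ccal$ is represented by a column whose entries form a basis of $L$, and this column is unique up to a unit factor.

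We denote by $\norm{\cdot}$ the sum of the absolute values of the entries of a vector or matrix, and by $\Lambda^2A$ the matrix of $2\times2$ minors of $A$. Implied constants, and constants $C>1$ that may change from line to line, depend only on $p$ unless otherwise stated. For $X\ge2$ let
$$
\Acal(X)=\{g(p)\in\Delta: g\in\Aff,\ \norm{g}\le X\}.
$$
This set has $\gg X^2$ elements for large $X$. To see this, apply to the first two coordinates of $p$ a matrix of $\SL_2\Zbb$ of norm $\ll X$, reduce modulo $\Zbb^n$, and sort the coordinates. There are $\gg X^2$ such matrices, and at most $n!$ of them give the same point.

Two preliminary estimates are needed.

\begin{lemma}\label{gap}
There is $c>0$ such that $\norm{\Lambda^2A_w}\ll\norm{A_w}^{2-c}$ for all words $w$.
\end{lemma}
\begin{proof}
Put $b(w)=4d^2\norm{\Lambda^2A_w}/\norm{A_w}^2$. If $u$ ends with the letter $1$, then $\one A_u\in DA_1$. By \eqref{eqrow}, the entries of $\one A_u$ then differ by at most a factor $2$. Hence $\norm{A_{uv}}\ge\norm{A_u}\norm{A_v}/(2d)$, and
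\begin{equation}\label{eqsub}
b(uv)\le b(u)b(v)\quad\text{whenever $u$ ends with $1$.}
\end{equation}

If $w$ has length $t$, the normalized columns of $A_w$ are within $\mu_t$ of each other, so $b(w)\ll\mu_t$. Fix $k$ such that $b(w)\le1/2$ for all words of length $\ge k$.

By \eqref{eqtransv}, a word $u$ of the form $0^j$ or $0^j1$ has $\norm{A_u}\asymp j+1$ and $\norm{\Lambda^2A_u}\ll j+1$. With \eqref{eqsub}, this gives a constant $C_k$ such that $b(u)\le C_k/\norm{A_u}$ for every $u$ containing at most $k$ letters $1$. If $u$ contains exactly $k$ letters $1$, then
$$
b(u)\le(1/2)^{1-c}\bigl(C_k/\norm{A_u}\bigr)^c\le\norm{A_u}^{-c}
$$
for a small enough $c\in(0,1)$. Cut an arbitrary word $w$ after every $k$th letter $1$ and apply \eqref{eqsub}. We obtain $b(w)\le C_k\norm{A_w}^{-c}$.
\end{proof}

\begin{lemma}\label{size}
Let $q\in\Ccal$ be periodic, with period $N$. Then the ratio of any two entries of $\yy(q)$ is at most $C^N$, and the same holds for $\ell_q^\sharp$. Moreover, $\yy(q)$ is proportional to a column of algebraic integers all of whose conjugates have modulus at most $C^N$.
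\end{lemma}
\begin{proof}
Let $u$ be the period of the expansion of $q$. The columns $\yy(q)$ and $\ell_q^\sharp$ are eigenvectors of $A_u$ and $A_{\tilde u}$, respectively. Both are strictly positive, the second by Theorem~\ref{main}(iii). By Lemma~\ref{full} the word $u^n$ is full. So the powers of $A_u$ and $A_{\tilde u}$ of exponent $n(n^2+1)$ have all their entries between $1$ and $C^N$. This gives the bounds on the ratios.

By the Perron--Frobenius theorem, the eigenvalue $\varepsilon$ of $A_u$ that belongs to $\yy(q)$ is simple. Hence $\yy(q)$ is proportional to a nonzero column of the adjugate of $A_u-\varepsilon\Id$, which proves the last claim.
\end{proof}

We will also use the following form of the theorem of Baker and Feldman on linear forms in logarithms~\cite[Theorem~3.1]{baker75}. Given nonzero algebraic numbers $\alpha_1,\ldots,\alpha_r$, there is a constant $C$ such that, for all $B\ge2$ and all integers $k_j$ with $\abs{k_j}\le B$,
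\begin{equation}\label{eqbaker}
\alpha_1^{k_1}\cdots\alpha_r^{k_r}\ne1\quad\text{implies}\quad\abs{\alpha_1^{k_1}\cdots\alpha_r^{k_r}-1}\ge B^{-C}.
\end{equation}

\begin{theorem}\label{count}
Let $n\ge2$ and let $p$ be a basis point.
\begin{itemize}
\item[(i)] The number of points of $\Acal(X)$ that eventually enter a given periodic orbit of length $N$ is $\ll N(N+\log X)^r$.
\item[(ii)] The class $\Ccal$ contains at most $2^{N+1}$ periodic orbits of length $\le N$. If $n=2$, it contains $\ll N^C$ of them.
\item[(iii)] For every $\epsilon>0$ there is $\delta>0$ such that all but $O_\epsilon(X^\epsilon)$ points of $\Acal(X)$ are either not preperiodic, or have eventual period larger than $\delta\log X$. If $n=2$, then $\delta\log X$ can be replaced by $X^\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $O\subseteq\Ccal$ be the periodic orbit. Let $q=g(p)\in\Acal(X)\setminus O$ enter $O$ for the first time at the point $q_0$, along the word $w$. We first show that
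\begin{equation}\label{eqpreperiod}
\log\norm{A_w}\ll N+\log X.
\end{equation}

The column $z=A_w^{-1}g\yy(p)$ is a basis of $L$ and represents $q_0$. Its dual row is $m=\ell_pg^{-1}A_w$. Put $m'=\one A_w$. Both rows lie in $D$, and $mz=m'z=1$. By Lemma~\ref{size},
$$
\norm{m}\ge C^{-N}\norm{m'}=C^{-N}\norm{A_w}.
$$

Let $a$ be the last letter of $w$. Since $\psi_a(q_0)\notin O$, the predecessor of $q_0$ in $O$ is $\psi_{1-a}(q_0)$. For a row $\ell$, let $f(\ell)$ be the first entry of $A_{1-a}^{-1}\ell^\sharp$; it is the negative of the first entry of $A_a^{-1}\ell^\sharp$. We have $f(m')\le0$, because $m'\in DA_a$. Lemma~\ref{size}, applied to $\psi_{1-a}(q_0)$, gives $f(m)\ge C^{-N}\norm{m}$. The norm is a linear function on nonnegative rows, and therefore
$$
\norm{m\wedge m'}\gg f(m)\norm{m'}-f(m')\norm{m}\ge C^{-N}\norm{A_w}^2.
$$
On the other hand $\norm{g^{-1}}\ll X^n$, and Lemma~\ref{gap} gives
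$$
\norm{m\wedge m'}\le\norm{\ell_pg^{-1}\wedge\one}\,\norm{\Lambda^2A_w}\ll X^n\norm{A_w}^{2-c}.
$$
These two inequalities imply \eqref{eqpreperiod}.

Now fix $q_0$ and a basis $z_0$ of $L$ that represents it. We have $z_0=\eta z$ for a unit $\eta$, and $\eta=\one A_wz_0$. The entries of $z_0$ are rationally independent, so $\eta$ determines the row $\one A_w$. By Lemma~\ref{rows}, it determines $w$, and hence $q$, up to $2^{n^2+n}$ possibilities.

Let $\eta_1,\eta_2$ be two units arising in this way. By \eqref{eqpreperiod} and the last claim of Lemma~\ref{size}, the unit
$$
\eta_1/\eta_2=(\one A_{w_1}z_0)/(\one A_{w_2}z_0)
$$
has logarithmic Weil height $\ll N+\log X$. By Dirichlet's unit theorem, $K$ contains $\ll(N+\log X)^r$ such units. Summing over the $N$ choices of $q_0$ proves~(i).

(ii) By \eqref{eqmesh}, a periodic word is the expansion of only one point. This gives the first bound.

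Let $n=2$, and denote conjugates by $'$ and $''$. Consider a periodic orbit in $\Ccal$ of length $N$, with period $a_0\ldots a_{N-1}$. We show that it contains a point of height $\ll N^C$. Represent its points by bases $z_t$ of $L$, with $z_{t+1}=A_{a_t}^{-1}z_t$. Then $z_N=\varepsilon^{-1}z_0$ for a unit $\varepsilon>1$. Writing $\abs{\cdot}$ for the Hermitian norm, put
$$
\theta_t=\frac{\abs{z_t'\wedge z_t''}}{\abs{z_t'}\,\abs{z_t''}},\qquad\theta=\max_t\theta_t.
$$

\noindent\emph{Claim.} $\theta\gg N^{-C}$.

Assuming the Claim, choose $t$ with $\theta_t=\theta$, and write $z=z_t=(\xi_1,\xi_2,\xi_3)^{tr}$. The number $\abs{\det(z,z',z'')}$ depends only on $L$. Hence the dual row $m$ of $z$ satisfies $\abs{m}\asymp\abs{z'\wedge z''}$. Since $m\in D$, its last two entries are $\gg\abs{m}$, and so $1=mz\gg\abs{m}(\xi_2+\xi_3)$. We also have $\xi_1\le N(\xi_2+\xi_3)$. Otherwise, by \eqref{eqtransv}, the next $2N$ letters would be $0$, and the period would contain no letter $1$, contrary to Lemma~\ref{full}. Thus $\abs{m}\abs{z}\ll N$, and
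$$
\abs{z}\,\abs{z'}\,\abs{z''}\ll\abs{z}\,\abs{m}/\theta\ll N^C.
$$
The entries of $z$ generate a fractional ideal that does not depend on the orbit. So the point of $\mathbb{P}^2(K)$ defined by $z$ has multiplicative height $\ll N^C$. Its two affine coordinates are roots of integer cubic polynomials with coefficients $\ll N^C$, and the number of such points is bounded by a power of $N$. This proves~(ii).

\noindent\emph{Proof of Claim.} We may assume $\theta\le1/2$. Write $z_t''=\rho_tz_t'+v_t$, with $v_t$ orthogonal to $z_t'$. Then $\abs{v_t}=\theta_t\abs{z_t''}$ and $\abs{\rho_t}\abs{z_t'}\asymp\abs{z_t''}$. Applying $A_{a_t}^{-1}$, we see that $(\rho_{t+1}-\rho_t)z_{t+1}'$ is the orthogonal projection of $A_{a_t}^{-1}v_t$ on the line through $z_{t+1}'$. Since $\abs{z_{t+1}'}\asymp\abs{z_t'}$, it follows that
$$
\abs{\rho_{t+1}/\rho_t-1}\le C\theta.
$$
The product of these $N$ ratios is $\rho_N/\rho_0=\varepsilon'/\varepsilon''$. Hence either $CN\theta>1$, in which case we are done, or
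$$
\abs{\varepsilon'/\varepsilon''-1}\le e^{CN\theta}-1\le2CN\theta.
$$
The unit $\varepsilon$ is irrational, so it has degree $3$ and $\varepsilon'\ne\varepsilon''$. Its conjugates are eigenvalues of $A_{a_0}\cdots A_{a_{N-1}}$, so its logarithmic height is $\ll N$. In terms of fundamental units $\eta_j$ of $K$, we therefore have $\varepsilon=\pm\prod_j\eta_j^{k_j}$ with $\abs{k_j}\ll N$. Applying \eqref{eqbaker} to the numbers $\alpha_j=\eta_j'/\eta_j''$ gives $\abs{\varepsilon'/\varepsilon''-1}\gg N^{-C}$, and the Claim follows.

(iii) By (i) and (ii), the number of preperiodic points of $\Acal(X)$ with eventual period $\le N$ is $\ll2^NN(N+\log X)^r$. For $n=2$ it is $\ll N^C(N+\log X)^2$. Take $N=\delta\log X$ in the first case and $N=X^\delta$ in the second, with $\delta$ small.
\end{proof}

We conclude by translating Theorem~\ref{count} into a statement about the values of the Minkowski function.

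\begin{corollary}\label{denominators}
Let $n\ge2$ and let $p$ be a basis point. Either $\Phi$ maps some affine image of $p$ to an irrational point, or $\Ccal$ contains infinitely many periodic orbits. In both cases there is no integer $m\ge1$ with $\Phi[\Ccal]\subseteq m^{-1}\dyadic^n$.

If $n=2$, then for every $\epsilon>0$ there is $\delta>0$ with the following property. For all but $O_\epsilon(X^\epsilon)$ points $q\in\Acal(X)$, either $\Phi(q)$ is irrational, or the odd part of its denominator exceeds $X^\delta$.
\end{corollary}
\begin{proof}
By~\cite[Lemma~3.3]{panti08} and its proof, every branch of $T^{kn}$ is an integer affine map whose linear part is divisible by $2^k$. So, if $\Phi(q)\in m^{-1}\dyadic^n$, the $T$-orbit of $\Phi(q)$ eventually stays in $\Delta\cap m^{-1}\Zbb^n$. The point $q$ is then preperiodic, with eventual period at most $(m+1)^n$. All statements now follow from Theorem~\ref{count}(iii), since $\Acal(X)$ has $\gg X^2$ elements.
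\end{proof}

For a concrete example, let $p_k\in\Delta$ have as coordinates the fractional parts of $\sqrt[3]{2}$ and $\sqrt[3]{4}+k\sqrt[3]{2}$, in decreasing order. For every $k$ these coordinates form, together with $1$, a basis of the ring $\Zbb[\sqrt[3]{2}]$, and by Theorem~\ref{main} each $p_k$ has an affinely periodic iterate. Nevertheless, for all but $O_\epsilon(X^\epsilon)$ integers $1\le k\le X$, the expansion of $p_k$ has no eventual period of length $\le X^\delta$.

\end{document}
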